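\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\Los}{\L o\'s}
\newcommand{\Levy}{L\'{e}vy}
\newcommand{\ZFC}{{\rm ZFC}}
\newcommand{\ZF}{{\rm ZF}}
\newcommand{\KM}{{\rm KM}}
\newcommand{\ZFCm}{\ZFC^-}
\newcommand{\ZFCmm}{\ZFC\text{\tt -}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\X}{{\mathbb X}}
\newcommand{\A}{{\mathfrak A}}
\newcommand{\of}{\subseteq}
\newcommand{\restrict}{{\upharpoonright}}
\newcommand{\forces}{\Vdash}
\newcommand{\ltkappa}{{<}\kappa}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Ult}{\operatorname{Ult}}
\newcommand{\Red}{\mathrm{Red}}
\newcommand{\Child}{\mathrm{Child}}

\begin{document}

\title{How much collection does the \Los\ theorem need?}
\author{Claude}
\date{Autonomous unpublished manuscript}

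\begin{abstract}
Gitman, Hamkins and Johnstone showed that the \Los\ and Gaifman theorems can fail in $\ZFCmm$, which is set theory without power set axiomatized with replacement rather than collection. Their counterexamples already violate $\Delta_0$-collection. We show that the failures can be made to begin at any prescribed level of the \Levy\ hierarchy, over any ground model and without large cardinals. In particular, no set of consequences of the collection theory $\ZFCm$ of bounded complexity repairs them. More generally, given directed sets $D_0,D_1,\ldots$, we build a model of $\ZFCmm$ in which an ultrapower satisfies the \Los\ theorem for $\Sigma_{n+1}$-formulas just in case it is continuous at $D_0,\ldots,D_n$. From this we determine the possible patterns of failure of collection by complexity and cardinality, and the implications that hold between \Los\ theorems for different ultrafilters. We also separate the levels of the class choice scheme over Kelley-Morse set theory.
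\end{abstract}

\maketitle

\section{Introduction}

Once the power set axiom is dropped from \ZFC, it matters how the remaining axioms are formulated. Following \cite{GHJ16}, we write $\ZFCmm$ for the theory consisting of extensionality, foundation, pairing, union, infinity, separation, replacement and the well-ordering principle, and $\ZFCm$ for the result of adding the collection scheme. Zarach \cite{Zar96} proved that these theories are different. Gitman, Hamkins and Johnstone \cite{GHJ16} then showed that the difference affects everyday tools. A model of $\ZFCmm$ can have an ultrapower that violates the \Los\ theorem. It can also have a cofinal $\Sigma_1$-elementary embedding that is not elementary, which by Gaifman's theorem \cite{Gai74} is impossible for a model of $\ZFCm$.

Those counterexamples go wrong at the first opportunity. The \Los\ theorem fails for $\Sigma_1$-formulas, the embeddings are not $\Sigma_2$-elementary, and the cause is a failure of $\Delta_0$-collection. Since full replacement is available, one might hope that $\Delta_0$-collection, or some other bounded fragment of $\ZFCm$, is all that is missing. We shall show that this is not so. Let $T_n$ be $\ZFCmm$ together with $\Pi_k$-collection for all $k<n$. Thus $T_0$ is $\ZFCmm$, and for $n\geq1$ the theory $T_n$ is $\ZFCmm+\Sigma_n$-collection. We prove the following for every $n<\omega$.
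\begin{enumerate}
\item There is a model of $T_n$, containing $V$ and having the same subsets of any prescribed set, in which every ultrapower by a nonprincipal ultrafilter of the model
  \begin{enumerate}
  \item satisfies the \Los\ theorem for $\Sigma_n$-formulas but not for $\Sigma_{n+1}$-formulas,
  \item is a $\Sigma_{n+1}$-elementary but not a $\Sigma_{n+2}$-elementary extension, and
  \item violates $\Sigma_{n+1}$-separation, even when it is well-founded.
  \end{enumerate}
\item That model satisfies every $\Pi_{n+2}$ consequence of $\ZFCm$. This is optimal, since the $\Pi_{n+3}$ consequences restore the \Los\ theorem for $\Sigma_{n+1}$-formulas.
\item There is a cofinal map between transitive models of $T_n$ that is $\Sigma_{n+1}$-elementary but not $\Sigma_{n+2}$-elementary. It can be taken to be an ultrapower map, or the cofinal restriction of an elementary embedding.
\item A seed hull of an elementary embedding between transitive models of $T_n$ can be $\Sigma_n$-elementary but not $\Sigma_{n+1}$-elementary in the target.
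\item A bounded universal quantification of a $\Sigma_{n+1}$-formula, which is always $\Pi_{n+2}$, need not be equivalent in $T_n$ to any $\Sigma_{n+2}$-formula.
\end{enumerate}
For $n=0$, statement (5) improves the result of \cite{GHJ16} that such a formula need not be $\Sigma_1$ or $\Pi_1$.

All of this comes from one construction, which lets us control every level at once. A \emph{$W$-ultrafilter} on $X\in W$ is an ultrafilter $\mu$ on the algebra of those subsets of $X$ that lie in $W$. It need not belong to $W$, and $\Ult(W,\mu)$ is formed using the functions in $W$. We say that $\mu$ is \emph{continuous} at a directed set $D$ if every function $g:X\to D$ in $W$ is bounded on a set in $\mu$. In other words, the ultrapower map $j$ sends $D$ cofinally into $j(D)$.

\begin{maintheorem}
Suppose that $\kappa$ is a regular uncountable cardinal and that $D_0,D_1,\ldots$ are nonempty directed partial orders of size at most $\kappa$. Then in a $\ltkappa$-closed forcing extension there is a transitive class $W\supseteq V$ satisfying $\ZFCmm$, in which $P(\kappa)$ does not exist, such that for every $n<\omega$ and $X\in W$:
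\begin{enumerate}
\item $\Pi_n$-collection over $X$ holds in $W$ if and only if, for each $k\leq n$, every function $g:X\to D_k$ in $W$ is bounded.
\item The \Los\ theorem for $\Sigma_{n+1}$-formulas holds for a $W$-ultrafilter $\mu$ on $X$ if and only if $\mu$ is continuous at each of $D_0,\ldots,D_n$.
\end{enumerate}
\end{maintheorem}

Section \S\ref{Section.Patterns} supplies two converses. The theorem realizes every possible pattern for the least cardinal at which $\Pi_n$-collection fails, and continuity at directed sets accounts for every implication between \Los\ theorems.

Let us describe the closest earlier work. In second-order arithmetic, the analogue of collection is the choice scheme, and its levels were separated by Kanovei and Lyubetsky \cite{KL24}. For each $n\geq1$ they build a model of \ZF\ with $\mathbf\Pi^1_n$ dependent choice in which $\Pi^1_{n+1}$ countable choice fails. They force over $L$ with generalized iterations of Jensen forcing, extending a line of work that includes \cite{FGK19}. The strictness of such a hierarchy is therefore already known in the countable setting, where however no infinite set has a power set and so none carries an ultrafilter. Our method is different and leaves any given initial segment of any ground model intact. Gitman and Matthews \cite{GM24} separate dependent choice schemes of different lengths over $\ZFCm$. Gitman, Hamkins and Johnstone \cite{GHJ26} show that Kelley-Morse set theory does not prove class choice for first-order formulas and is not preserved by ultrapowers on $\omega$. We lift the first of these results to all levels in section \S\ref{Section.KM}.

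We borrow several ideas. Taking a union of intermediate forcing extensions, and verifying replacement by duplicating a witness, is the method of \cite{Zar96,GHJ16}. Our use of supports parallels the urelement models of \cite{HY22,Yao22}. The forcing is a variant of the usual forcing to add a Kurepa tree together with its branches \cite{Jec71}; see \cite{Luc12} for the use of closed forcing to make arbitrary sets definable. The trees of section \S\ref{Section.Forest} are essentially the back-and-forth trees of computable structure theory \cite{HW02}.

Before beginning, let us isolate the amount of collection that an ultrapower uses. Formulas may have parameters, and a block of like quantifiers counts as one quantifier, so that a witness $y$ may be a tuple. A formula $\varphi(x,y)$ is \emph{total} on $X$ if $\forall x{\in}X\,\exists y\,\varphi(x,y)$, and $Y\of X$ is \emph{collectible} for $\varphi$ if there is a set $B$ with $\forall x{\in}Y\,\exists y{\in}B\,\varphi(x,y)$. By separation and well-ordering, $Y$ is collectible just in case it has a \emph{witness function}, meaning a function $w$ on $Y$ with $\forall x{\in}Y\,\varphi(x,w(x))$. If $\varphi$ is $\Pi_n$, then so is the assertion that $w$ is a witness function on $Y$. The next lemma is a level-by-level form of a familiar argument; compare \cite{Yao22,GHJ26,Che25}.

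\begin{lemma}\label{Lemma.Los}
Suppose that $W\models\ZFCmm$ and that $j:W\to N$ is the ultrapower by a $W$-ultrafilter $\mu$ on $X$. For each $n$, the following are equivalent.
\begin{enumerate}
\item Every $\Pi_n$-formula that is total on $X$ has a collectible set in $\mu$.
\item The \Los\ theorem holds for $\Sigma_{n+1}$-formulas.
\item The map $j$ is $\Sigma_{n+2}$-elementary.
\end{enumerate}
\end{lemma}

\begin{proof}
The \Los\ theorem always holds for $\Delta_0$-formulas \cite{GHJ16}. Assume (1), and suppose inductively that it holds for $\Pi_k$-formulas, where $k\leq n$. If $\psi$ is $\Pi_k$ and $Z=\{x\mid\exists y\,\psi(f(x),y)\}$ is in $\mu$, then (1) applied to $x\notin Z\lor\psi(f(x),y)$ gives a function $g$ with $\psi(f(x),g(x))$ almost everywhere, and so $N\models\psi([f],[g])$. The other direction of the existential step is immediate. This proves (2).

If the \Los\ theorem holds for $\Pi_k$-formulas, then $j$ is $\Sigma_{k+1}$-elementary, since a witness $[g]$ in $N$ yields a witness $g(x)$ in $W$, and a witness $y$ in $W$ yields the witness $j(y)$. So (2) implies (3).

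Finally, assume (3). By induction on $n$, the \Los\ theorem holds for $\Pi_n$-formulas. Totality of a $\Pi_n$-formula $\varphi$ is a $\Pi_{n+2}$ assertion and so passes to $N$. Hence $N\models\varphi([\mathrm{id}],[g])$ for some $g$, and $g$ is a witness function on a set in $\mu$.
\end{proof}

\section{Models of $\ZFCmm$ that go wrong at a prescribed level}

We first make an arbitrary structure definable by closed forcing. We apply this to a forest whose nodes have colors that only complicated formulas can detect, and we then restrict which colored nodes may be gathered into a set. Throughout, $\kappa$ is a regular uncountable cardinal.

\subsection{Coding a structure by generic sets}\label{Section.Coding}

Let $\A$ be a structure with domain $A$ whose relations are unary or binary, and in which each tuple satisfies only finitely many relations. We shall add a set $b_t\of\kappa$ for each $t\in A$, together with a sequence $C$ from which the relations can be read off. A \emph{limit point} of a set $x$ of ordinals is an ordinal $\delta>0$ with $\sup(x\cap\delta)=\delta$.

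A condition $p\in\P$ consists of
\begin{itemize}
\item an ordinal $\alpha_p<\kappa$, called its \emph{length};
\item a sequence $C^p=\langle C^p_\delta\mid\delta\leq\alpha_p\rangle$, where $C^p_0=\emptyset$ and each $C^p_\delta$ is a set of fewer than $\kappa$ pairs $\langle R,\vec x\rangle$, with $R$ a relation symbol and $\vec x$ a tuple of subsets of $\delta$;
\item a set $\dom p\of A$ of size less than $\kappa$, and sets $b^p_t\of\alpha_p$ for $t\in\dom p$.
\end{itemize}
For a tuple $\vec t$ we write $b^p_{\vec t}$ for the corresponding tuple of sets, and we intersect tuples with ordinals coordinatewise. We let $q\leq p$ if $C^q$ extends $C^p$, $\dom q\supseteq\dom p$, $b^q_t\cap\alpha_p=b^p_t$ for $t\in\dom p$, and
\begin{itemize}
\item[$(*)$] whenever $\vec t$ is a tuple from $\dom p$ satisfying $R$, and $\delta\in(\alpha_p,\alpha_q]$ is a limit point of every coordinate of $b^q_{\vec t}$, then $\langle R,b^q_{\vec t}\cap\delta\rangle\in C^q_\delta$.
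\end{itemize}

This order is transitive and $\ltkappa$-closed. Given a descending sequence of fewer than $\kappa$ conditions, we take unions in each component. If the supremum $\delta$ of the lengths is not attained, we complete the resulting $q$ by setting
$$C^q_\delta=\{\langle R,b^q_{\vec t}\rangle\mid \vec t\text{ is a tuple from }\dom q\text{ satisfying }R\}.$$
We call $q$ the \emph{canonical} lower bound. If $\kappa^{<\kappa}=\kappa$, then the $\Delta$-system lemma gives the $\kappa^+$-chain condition, so that all cardinals are preserved, but we shall not need this.

We may always add a new coordinate to a condition, increase the length while leaving the sets $b^p_t$ alone, or increase the length by one and decide freely which sets receive $\alpha_p$. So a $V$-generic filter $G\of\P$ adds a sequence $C=\langle C_\delta\mid\delta<\kappa\rangle$ and distinct unbounded sets $b_t\of\kappa$.

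For $a\of A$, let $p\restrict a$ be obtained from $p$ by discarding the coordinates outside $a$, keeping $\alpha_p$ and $C^p$. If $q\leq p\restrict\dom q$, let $q\oplus p$ be obtained from $q$ by adjoining the sets $b^p_t$ for $t\in\dom p\setminus\dom q$, unchanged. These sets have no limit points above $\alpha_p$, so $(*)$ makes no demand on a tuple involving one of them. Hence $q\oplus p$ extends both $q$ and $p$.

It follows that $\P_a=\{p\mid\dom p\of a\}$ is a complete subforcing of $\P$, with projection $p\mapsto p\restrict a$. Note that $\P_a$ is just the forcing associated with the substructure $\A\restrict a$. We write $G_a=G\cap\P_a$, so that $V[G_a]$ contains $C$ and each $b_t$ with $t\in a$. An isomorphism $f:\A\restrict a\cong\A\restrict a'$ induces an isomorphism $\P_a\cong\P_{a'}$ by renaming coordinates, and so it also acts on names. We shall often use the \emph{covering property}: a set in $V[G]$ whose elements lie in $V[G_a]$ is contained in a set of $V[G_a]$, for instance a rank initial segment.

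Say that a tuple $\vec x$ of the appropriate length is \emph{accepted for $R$} if its coordinates are unbounded subsets of $\kappa$ and $\langle R,\vec x\cap\delta\rangle\in C_\delta$ for all sufficiently large $\delta<\kappa$ that are limit points of every coordinate. This is a $\Delta_0$ property of $\vec x$, $R$, $C$ and $\kappa$.

\begin{lemma}\label{Lemma.Accepted}
The tuples in $V[G_a]$ accepted for $R$ are exactly the $b_{\vec t}$, where $\vec t$ is a tuple from $a$ satisfying $R$.
\end{lemma}

\begin{proof}
Replacing $\A$ by $\A\restrict a$, we may assume that $a=A$. The tuples $b_{\vec t}$ in question are accepted by $(*)$. Conversely, suppose that $p_0$ forces $\dot x$ to be a tuple of unbounded subsets of $\kappa$ different from all of them. We may take its length $\alpha_0$ to be as large as we like. Using closure, choose conditions $p_0\geq p_1\geq\cdots$ of strictly increasing lengths $\alpha_m$, such that $p_{m+1}$
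\begin{itemize}
\item decides $\dot x\cap\alpha_m$,
\item forces that every coordinate of $\dot x$ meets $[\alpha_m,\alpha_{m+1})$, and
\item forces $\dot x\cap\alpha_{m+1}\neq\dot b_{\vec t}\cap\alpha_{m+1}$ for each of the fewer than $\kappa$ tuples $\vec t$ from $\dom p_m$ satisfying $R$.
\end{itemize}
Let $q$ be the canonical lower bound, of length $\delta$. Then $q$ forces that $\delta$ is a limit point of every coordinate of $\dot x$. It also decides $\dot x\cap\delta$ to be a tuple $\vec x$ different from every $b^q_{\vec t}$ with $\vec t$ satisfying $R$, so that $\langle R,\vec x\rangle\notin C^q_\delta$. By density, this happens for unboundedly many $\delta$, and $\dot x$ is not accepted.
\end{proof}

The next lemma takes the place of mutual genericity.

\begin{lemma}\label{Lemma.Intersection}
$V[G_c]\cap V[G_{c'}]=V[G_{c\cap c'}]$ for all $c,c'\of A$ in $V$.
\end{lemma}

\begin{proof}
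Let $a=c\cap c'$. By $\in$-induction, it suffices to show that $y\in V[G_a]$ whenever $y\in V[G_c]\cap V[G_{c'}]$ and $y\of V[G_a]$. Fix a $\P_c$-name $\sigma$ and a $\P_{c'}$-name $\tau$ for $y$, and $p\in G$ forcing $\sigma=\tau$.

Let $v$ be a $\P_a$-name, and suppose that $r\leq p$ decides the statement $v\in\sigma$. We claim that $(r\restrict a)\oplus p$ decides it in the same way. Indeed, $r\restrict c$ does, since only $\P_c$-names are involved. Therefore $r'=(r\restrict c)\oplus p$ decides $v\in\tau$ in the same way, and hence so does $r'\restrict c'$. But $r'\restrict c'=((r\restrict a)\oplus p)\restrict c'$, because $c\cap c'=a$. Since $(r\restrict a)\oplus p$ forces $\sigma=\tau$, the claim follows.

Consequently, $v_G\in y$ if and only if there is $q\in G_a$ with $q\leq p\restrict a$ and $q\oplus p\forces v\in\sigma$. The forward direction is immediate from the claim. For the converse, take $r\in G$ below $p$ and $q$ deciding $v\in\sigma$. Since $(r\restrict a)\oplus p\leq q\oplus p$, the claim shows that $r$ decides it positively. By the covering property we may restrict $v$ to a set of $\P_a$-names in $V$, and so this criterion defines $y$ in $V[G_a]$.
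\end{proof}

\begin{lemma}\label{Lemma.Moving}
Suppose that $p\restrict a\in G$. Let $\mathcal F\in V$ be a set of isomorphisms between substructures of $\A$, each defined on $a\cup\dom p$ and fixing $a$ pointwise. Suppose that every $s\of A$ of size less than $\kappa$ is disjoint from $f[\dom p\setminus a]$ for some $f\in\mathcal F$. Then $f(p)\in G$ for some $f\in\mathcal F$.
\end{lemma}

\begin{proof}
Given $q\leq p\restrict a$, choose $f$ for $s=\dom q$. Then $f(p)\restrict\dom q=p\restrict a$, and so $q\oplus f(p)$ extends both $q$ and $f(p)$. Thus the conditions extending some $f(p)$ are dense below $p\restrict a$.
\end{proof}

\subsection{A forest with hidden colors}\label{Section.Forest}

Now fix the directed sets $D_k$ of the main theorem. We define a forest $A$ in which every node has a \emph{height} $k<\omega$ and a \emph{color}, red or blue, and every root also has a \emph{label}.
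\begin{itemize}
\item For each $k$ and $d\in D_k$, there are $\kappa^+$ red roots and $\kappa^+$ blue roots of height $k$ and label $d$.
\item A blue node of height $k+1$ has $\kappa^+$ red children and $\kappa^+$ blue children, all of height $k$.
\item A red node of height $k+1$ has $\kappa^+$ blue children of height $k$, and no red children.
\item Nodes of height $0$ have no children.
\end{itemize}
The structure $\A$ has the binary relation $\Child$, a unary relation $\Red$ holding of the red nodes of height $0$, and a unary relation with symbol $\langle k,d\rangle$ holding of the roots of height $k$ and label $d$. The colors at positive heights are \emph{not} among its relations. Let $G$ be $V$-generic for the associated forcing $\P$.

A set of nodes is \emph{closed} if it contains the parents of its members. It will be useful to build several models at once, so let $\vec E\in V$ be any sequence of nonempty directed subsets $E_k\of D_k$. An \emph{$\vec E$-support} is a closed set $a\in V$ of size at most $\kappa$ such that, for every $k$, the labels of the red roots of height $k$ in $a$ are bounded by some element of $E_k$. Blue roots are unrestricted. Let
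$$W(\vec E)=\bigcup\{V[G_a]\mid a\text{ is an }\vec E\text{-support}\}.$$
The union of two supports is a support, so this union is directed. We shall prove the main theorem for $W(\vec E)$, with $E_k$ in place of $D_k$. The theorem as stated is the case $\vec E=\vec D$. When $\vec E$ is understood, we write $W$ and speak simply of supports.

Suppose that $a\of c$ are closed and that $c$ and $s\of A$ have size at most $\kappa$. Then
\begin{itemize}
\item[$(\dagger)$] there is a color-preserving automorphism $\pi$ of $\A$ fixing $a$ pointwise, with $\pi[c\setminus a]\cap s=\emptyset$.
\end{itemize}
To see this, consider the nodes $t\in c\setminus a$ that are roots or have their parent in $a$. Swap the tree of descendants of each such $t$ with that of a node $t'$ having the same color and the same parent, or the same color, height and label if $t$ is a root. There are $\kappa^+$ candidates for $t'$, so these nodes can be chosen distinct and with trees missing $c\cup s$.

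Color-preserving automorphisms permute the $\vec E$-supports for every $\vec E$. They therefore do not affect the relation $y\in W(\vec E)$ between $y$ and $\vec E$. In the next lemma, formulas are interpreted in $V[G]$ and may use a predicate for this relation.

\begin{lemma}\label{Lemma.Local}
Let $a$ be a support. If $p$ forces a statement whose parameters are $\P_a$-names, then so does $p\restrict a$. Consequently, if a subset of a set in $V[G_a]$ is definable from parameters in $V[G_a]$, then it belongs to $V[G_a]$.
\end{lemma}

\begin{proof}
By $(\dagger)$ and lemma \ref{Lemma.Moving}, any generic filter containing $p\restrict a$ contains $\pi(p)$ for some color-preserving automorphism $\pi$ fixing $a$ pointwise. Since $\pi$ fixes the parameters, $\pi(p)$ forces the same statement. For the second assertion, if $\dot B$ and $\dot z$ are $\P_a$-names, then the set $\{u\in B\mid\varphi(u,z)\}$ has the $\P_a$-name
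$$\{\langle v,p\rangle\mid v\in\dom\dot B,\ p\in\P_a,\ p\forces v\in\dot B\land\varphi(v,\dot z)\}.\qedhere$$
\end{proof}

\begin{theorem}\label{Theorem.Replacement}
$W$ satisfies $\ZFCmm$, and $P(\kappa)$ does not exist in $W$.
\end{theorem}

\begin{proof}
Since $W$ is a directed union of transitive models of \ZFC, only separation and replacement need attention, and separation follows from lemma \ref{Lemma.Local}. Suppose that $X,z\in V[G_a]$, where $a$ is a support, and that $W\models\forall x{\in}X\,\exists!y\,\varphi(x,y,z)$. Fix $x\in X$. Its witness $y$ has a $\P_c$-name $\sigma$ for some support $c\supseteq a$. By lemma \ref{Lemma.Local}, some $p\in G_c$ forces $\varphi^W(\dot x,\sigma,\dot z)$, where $\dot x$ and $\dot z$ are $\P_a$-names.

By $(\dagger)$ and lemma \ref{Lemma.Moving}, there is a color-preserving automorphism $\pi$ fixing $a$ pointwise, with $\pi[c]\cap c=a$ and $\pi(p)\in G$. Then $(\pi\sigma)_G$ is also a witness, and so it equals $y$. By lemma \ref{Lemma.Intersection}, we have $y\in V[G_c]\cap V[G_{\pi[c]}]=V[G_a]$. Thus all the witnesses lie in $V[G_a]$, and they form a set in $W$ by the covering property and separation.

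Finally, for any support $a$ there is a blue root $t\notin a$. The set $b_t\of\kappa$ is in $W$, but by lemma \ref{Lemma.Accepted} it is not in $V[G_a]$. So no set in $W$ contains all its subsets of $\kappa$.
\end{proof}

A node of positive height is red just in case it has no red child. Accordingly, we define the following formulas, with parameters $C$ and $\kappa$.
\begin{align*}
\rho_0(y)&:\quad y\text{ is accepted for }\Red,\\
\rho_{k+1}(y)&:\quad\forall z\,\bigl(\langle y,z\rangle\text{ is accepted for }\Child\to\neg\rho_k(z)\bigr),\\
\chi_k(d,y)&:\quad y\text{ is accepted for }\langle k,d\rangle\text{, and }\rho_k(y).
\end{align*}
Both $\rho_k$ and $\chi_k$ are $\Pi_k$.

\begin{lemma}\label{Lemma.RedRoots}
Let $a$ be a support and $y\in V[G_a]$. Then $W\models\chi_k(d,y)$ if and only if $y=b_t$ for a red root $t\in a$ of height $k$ and label $d$. In particular, $\chi_k$ is total on $E_k$, and every subset of $D_k$ that is collectible for $\chi_k$ is bounded by an element of $E_k$.
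\end{lemma}

\begin{proof}
If a node lies in a support, then so does each of its children. By lemma \ref{Lemma.Accepted} and induction on $k$, a node $t$ of height $k$ lying in a support is therefore red if and only if $W\models\rho_k(b_t)$. Another application of lemma \ref{Lemma.Accepted} gives the first assertion. The rest follows, since a collecting set belongs to a single $V[G_a]$.
\end{proof}

\subsection{Collecting witnesses of low complexity}\label{Section.Collecting}

We must now show that simpler formulas cannot detect the colors. An isomorphism $f:\A\restrict a\cong\A\restrict a'$ between supports preserves roots, labels and heights. Call it \emph{$m$-good} if it also preserves the colors of all nodes of height at most $m$. Every such isomorphism is $0$-good.

\begin{lemma}\label{Lemma.Transfer}
Suppose that $f:a\to a'$ is $m$-good, $p\in\P_a$, and $\vec\tau$ is a tuple of $\P_a$-names. If $\varphi$ is $\Sigma_m$ or $\Pi_m$, then $p\forces\varphi^W(\vec\tau)$ if and only if $f(p)\forces\varphi^W(f\vec\tau)$.
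\end{lemma}

\begin{proof}
We first check that an $(m+1)$-good map $f:a\to a'$ extends to an $m$-good map $g$ on any support $c\supseteq a$. Define $g$ on $c\setminus a$ starting from the roots, always using fresh nodes as values. A root goes to a root of the same height, label and color. A child $t$ of $u$ goes to a child of $g(u)$ of the same color as $t$, unless $t$ and $g(u)$ are both red, in which case it goes to a blue child of $g(u)$.

In the exceptional case $u$ is blue, because it has a red child, while $g(u)$ is red. Our recipe never sends a blue node to a red one, so $u\in a$. As $f$ is $(m+1)$-good, $u$ has height at least $m+2$, and so $t$ has height at least $m+1$. Thus $g$ preserves colors at heights up to $m$. Its range is a support, since each red root in the range either lies in $a'$ or has the height and label of a red root of $c$.

We now prove the lemma by induction on $m$. For $m=0$, use the absoluteness of $\Delta_0$-formulas and the isomorphism $\P_a\cong\P_{a'}$. Next let $f$ be $(m+1)$-good and let $\varphi$ be $\exists y\,\psi$, where $\psi$ is $\Pi_m$. Suppose that $p$ forces $\varphi^W(\vec\tau)$, but $f(p)$ does not force $\varphi^W(f\vec\tau)$. By lemma \ref{Lemma.Local}, we may strengthen $p$ within $\P_a$ so that $f(p)$ forces its negation. By the same lemma, there are a support $c\supseteq a$, a $\P_c$-name $\sigma$ and a condition $r\leq p$ in $\P_c$ forcing $\psi^W(\sigma,\vec\tau)$. Extend $f$ to an $m$-good map $g$ on $c$. By induction, $g(r)\leq f(p)$ forces $\psi^W(g\sigma,f\vec\tau)$, a contradiction.

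The converse follows by considering $f^{-1}$. The case of $\Pi_{m+1}$-formulas follows too, since by lemma \ref{Lemma.Local} a condition in $\P_a$ forces $\neg\varphi^W(\vec\tau)$ just in case no extension of it in $\P_a$ forces $\varphi^W(\vec\tau)$.
\end{proof}

Let $\vec e\in E_0\times\cdots\times E_n$. A support is \emph{$\vec e$-bounded} if, for each $k\leq n$, its red roots of height $k$ have labels at most $e_k$. Given an $\vec e$-bounded support $a$, choose in $V$ a closed set $a^*\supseteq a$ of size $\kappa$ such that $a^*\setminus a$ consists of
\begin{itemize}
\item $\kappa$ blue roots of each height and label,
\item $\kappa$ red roots of each height $k\leq n$ and each label $d\leq e_k$, and
\item $\kappa$ children of each available color for each node of $a^*$.
\end{itemize}
Then $a^*$ is an $\vec e$-bounded support, and its red roots of height greater than $n$ all lie in $a$. The requirements on $a^*$ depend only on $a$ and $\vec e$, and not otherwise on $\vec E$.

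\begin{lemma}\label{Lemma.Witness}
Let $\varphi(y)$ be a $\Pi_n$-formula with parameters in $V[G_a]$. If $W\models\varphi(y)$ for some $y\in V[G_c]$, where $c$ is an $\vec e$-bounded support, then $W\models\varphi(y)$ for some $y\in V[G_{a^*}]$.
\end{lemma}

\begin{proof}
We may assume that $c\supseteq a$. Fix a $\P_c$-name $\sigma$ and $p\in G_c$ forcing $\varphi^W(\sigma)$, using $\P_a$-names for the parameters. Given any $s\of A$ of size less than $\kappa$, we can embed $c$ into $a^*$ by a map that fixes $a$ pointwise and sends $c\setminus a$ outside $s$. Namely, send the red roots of $c\setminus a$ of height greater than $n$ to blue roots with the same height and label, and preserve the colors of all other nodes. This is possible because a blue node has children of both colors. Such a map is $n$-good. By lemma \ref{Lemma.Moving}, one of these maps $f$ has $f(p)\in G$. By lemma \ref{Lemma.Transfer}, the set $(f\sigma)_G\in V[G_{a^*}]$ is a witness.
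\end{proof}

\begin{corollary}\label{Corollary.Elementary}
If $E'_k\of E_k$ for all $k$, and $E'_k=E_k$ for $k<n$, then $W(\vec E')\prec_{\Sigma_n}W(\vec E)$.
\end{corollary}

\begin{proof}
For $n=0$ this holds by transitivity. Otherwise, we verify the Tarski-Vaught test for $\Pi_{n-1}$-formulas. Let the parameters lie in $V[G_a]$, where $a$ is an $\vec E'$-support. If there is a witness in $W(\vec E)$, then lemma \ref{Lemma.Witness} gives one in $V[G_{a^*}]$, where $a^*$ is formed using some $\vec e\in E_0\times\cdots\times E_{n-1}$. This $a^*$ is an $\vec E'$-support.
\end{proof}

\begin{proof}[Proof of the main theorem]
In view of theorem \ref{Theorem.Replacement}, it remains to prove statements (1) and (2). If $k\leq n$ and $g:X\to E_k$ is in $W$, then by lemma \ref{Lemma.RedRoots} the $\Pi_k$-formula $\chi_k(g(x),y)$ is total on $X$, and $g$ is bounded on each of its collectible sets. Together with lemma \ref{Lemma.Los}, this gives the forward implications.

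For the reverse implications, let $\varphi(x,y)$ be a $\Pi_n$-formula that is total on $X$. It suffices to find a function $F:X\to E_0\times\cdots\times E_n$ in $W$ such that every $Y\of X$ on which $F$ is bounded is collectible. Fix a support $a$ such that $X$ and the parameters of $\varphi$ lie in $V[G_a]$. Say that $\vec e$ \emph{serves} $x$ if $W\models\varphi(x,y)$ for some $y\in V[G_c]$ with $c$ an $\vec e$-bounded support. The union of these models $V[G_c]$ is $W(\{e_0\},\ldots,\{e_n\},E_{n+1},\ldots)$, and so the serving relation on $X$ belongs to $V[G_a]$ by lemma \ref{Lemma.Local}. Every $x\in X$ is served by some $\vec e$, and we choose such an $\vec e=F(x)$ in $V[G_a]$.

Suppose that $\vec e$ bounds $F$ on $Y$. Increasing $\vec e$, we may assume that $a$ is $\vec e$-bounded. By lemma \ref{Lemma.Witness}, every $x\in Y$ has a witness in the single model $V[G_{a^*}]$. Choose such witnesses in $V[G]$. By the covering property, they are contained in a set of $V[G_{a^*}]\of W$.
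\end{proof}

The construction has a version for set models. If $\theta>|\P|$ is regular, let $K(\vec E)=W(\vec E)\cap H_\theta^{V[G]}$, which is the union of the models $H_\theta[G_a]$ over all supports $a$. Everything above holds for $K(\vec E)$, by the same proofs with names taken from $H_\theta$. The covering property is now needed only for sets of size less than $\theta$, and it holds because $|\P|<\theta$. Since there are set models, our unprovability results about $T_n$ need no consistency assumption.

\subsection{Violating \Los\ at a prescribed level}\label{Section.Los}

In this section and the next, we fix $n$ and let $D_k$ be a single point for all $k\neq n$. By the main theorem, every $W(\vec E)$ then satisfies $T_n$. We write $W=W(\vec D)$, and for $e\in D_n$ we let $W_e$ be the model with $E_n=\{e\}$. Each $W_e$ satisfies full collection, by the main theorem again, and $W_e\prec_{\Sigma_n}W$ by corollary \ref{Corollary.Elementary}. Moreover, $W$ is the directed union of the $W_e$.

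\begin{theorem}\label{Theorem.EveryUltrafilter}
For every $n$ and every regular uncountable $\kappa$, there is a $\ltkappa$-closed forcing extension with a transitive class $W\supseteq V$ satisfying $T_n$ and all $\Pi_{n+2}$ consequences of $\ZFCm$, such that for every nonprincipal ultrafilter $\mu\in W$:
\begin{enumerate}
\item The \Los\ theorem holds for $\Sigma_n$-formulas and fails for $\Sigma_{n+1}$-formulas.
\item The ultrapower map is $\Sigma_{n+1}$-elementary but not $\Sigma_{n+2}$-elementary.
\item The ultrapower violates $\Sigma_{n+1}$-separation.
\end{enumerate}
Every ultrafilter of $V$ on a cardinal below $\kappa$ remains an ultrafilter in $W$, and if it is countably complete, then its ultrapower is well-founded.
\end{theorem}

\begin{proof}
Let $D_n=[\kappa]^{<\omega}$, ordered by inclusion. A $\Pi_{n+2}$ consequence of $\ZFCm$ holds in every $W_e$, and hence in their directed union $W$, since $\Pi_n$-formulas are absolute between these models and $W$. The final sentence of the theorem follows from the closure of the forcing.

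If $\mu\in W$ is an ultrafilter on $X$, then $P(X)$ exists in $W$. As $P(\kappa)$ does not, we may assume that $X$ is a cardinal $\lambda<\kappa$. The function $x\mapsto\{x\}$ is unbounded in $D_n$ on every infinite set, so a nonprincipal $\mu$ is not continuous at $D_n$. Statements (1) and (2) now follow from the main theorem and lemma \ref{Lemma.Los}.

For (3), let $j:W\to N$ be the ultrapower map, and consider the $\Sigma_{n+1}$-formula $\exists y\,\chi_n(\{\xi\},y)$. By the \Los\ theorem for $\Pi_n$-formulas, it holds in $N$ of $[g]$, where $g:\lambda\to\kappa$, just in case $\chi_n(\{g(x)\},y)$ has a collectible set in $\mu$. By lemma \ref{Lemma.RedRoots}, this happens exactly when $g$ takes finitely many values on a set in $\mu$. So the formula defines the collection $\{j(\xi)\mid\xi<\kappa\}$ inside $j(\kappa)$.

Suppose that these were exactly the elements of some $[f]\in N$. If $f(x)\cap\kappa$ is bounded in $\kappa$ for almost all $x$, then by regularity some $\xi<\kappa$ is omitted from almost all $f(x)$, and so $j(\xi)\notin[f]$. Otherwise, we can choose distinct ordinals $g(x)\in f(x)\cap\kappa$ for almost all $x$. Then $[g]\in[f]$, but $[g]$ is not of the form $j(\xi)$. In either case we have a contradiction.
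\end{proof}

\begin{corollary}
Over $\ZFCmm$, no set of consequences of $\ZFCm$ of bounded complexity implies the collection scheme, or even the \Los\ theorem for ultrafilters on $\omega$. In particular, $\ZFCm$ is not finitely axiomatizable over $\ZFCmm$.\qed
\end{corollary}

The complexity bound in theorem \ref{Theorem.EveryUltrafilter} cannot be raised. An instance of $\Pi_n$-collection, stated using witness functions, is the universal closure of an implication from a $\Pi_{n+2}$-formula to a $\Sigma_{n+1}$-formula. It is therefore $\Pi_{n+3}$.

The measurable cardinal counterexample of \cite{GHJ16} has an ultrapower that is again a model of $\ZFCmm$. This too can be arranged at every level.

\begin{theorem}
If $\mu$ is a normal measure on $\lambda$, then in a forcing extension there is a transitive class $W\supseteq V$ in which $\mu$ is still a normal measure, such that $W$ and its well-founded ultrapower by $\mu$ both satisfy $T_n$, but the \Los\ theorem fails for $\Sigma_{n+1}$-formulas.
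\end{theorem}

\begin{proof}
Take $\kappa>\lambda$ and $D_n=\lambda$. Since $\mu$ is not continuous at $\lambda$, we need only check that the ultrapower satisfies $T_n$. Let $j:V[G]\to M[j(G)]$ be the ultrapower of $V[G]$ by $\mu$. By the closure of the forcing, each $V[G_a]$ is closed under $\lambda$-sequences in $V[G]$. Hence $\Ult(W,\mu)$ collapses to the union of the models $M[j(G)_{j(a)}]$, for supports $a\in V$.

In $M$, consider the directed subset $E_n=\lambda$ of $j(D_n)=j(\lambda)$. Each $j(a)$ is an $\vec E$-support there, since $j$ fixes the ordinals below $\lambda$. Conversely, any $\vec E$-support in $M$ is represented by a sequence $\langle a_x\mid x<\lambda\rangle$ of supports with a common bound on their red labels, and so it is contained in $j(a)$ for the support $a=\bigcup_xa_x$. Thus the ultrapower is the model $W(\vec E)$ as constructed in $M[j(G)]$, which satisfies $T_n$.
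\end{proof}

\begin{theorem}
The formula $\forall d{\in}u\,\exists y\,\chi_n(d,y)$, with $u$, $C$ and $\kappa$ regarded as free variables, is not provably equivalent in $T_n$ to any $\Sigma_{n+2}$-formula.
\end{theorem}

\begin{proof}
Let $D_n=\omega$, so that the formula holds in $W$ for $u=\omega$. Suppose that it were equivalent to $\exists w\,\psi$, where $\psi$ is $\Pi_{n+1}$. A witness $w$ lies in some $W_e$, and $\psi$ holds there since $W_e\prec_{\Sigma_n}W$. As $W_e\models T_n$, the original formula holds in $W_e$. But $W_e\models\neg\exists y\,\chi_n(e+1,y)$ by lemma \ref{Lemma.RedRoots}.
\end{proof}

\subsection{Violating Gaifman at a prescribed level}\label{Section.Gaifman}

For an embedding $j:M\to N$ and a set $S\of\bigcup j[M]$, the \emph{seed hull} $\X_S$ consists of the values $j(f)(s)$, where $f\in M$ is a function and $s\in S^{<\omega}\cap\dom j(f)$. The map $j:M\to\X_S$ is always cofinal, since $j(f)(s)$ belongs to the image under $j$ of the range of $f$.

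\begin{theorem}\label{Theorem.Gaifman}
For every $n$, there are countable transitive models $M$ and $N$ of $T_n$ and an elementary embedding $j:M\to N$ with critical point $\delta=\omega_1^M$, such that whenever $\delta\in S\of\bigcup j[M]$:
\begin{enumerate}
\item $\X_S$ satisfies $T_n$.
\item $\X_S$ is $\Sigma_n$-elementary but not $\Sigma_{n+1}$-elementary in $N$.
\item The cofinal map $j:M\to\X_S$ is $\Sigma_{n+1}$-elementary but not $\Sigma_{n+2}$-elementary.
\end{enumerate}
\end{theorem}

When $S=\bigcup j[M]$, the map in (3) is the cofinal restriction of $j$. When $S=\{\delta\}$, it is isomorphic to the ultrapower of $M$ by the $M$-normal measure derived from $j$.

\begin{proof}
Let $\kappa=D_n=\omega_1$, and work in $V[G]$ with the set version of the construction. For $0<\xi\leq\omega_1$, let $K^\xi$ be the model $K(\vec E)$ with $E_n=\xi$, and write $K=K^{\omega_1}$. Each $K^\xi$ satisfies $T_n$, and $K^\xi\prec_{\Sigma_n}K$. Take a countable elementary substructure $Z$ of a sufficiently large $H_\Theta^{V[G]}$ containing $\A$, $G$, the sequence of models $K^\xi$, and the function $a\mapsto H_\theta[G_a]$ on supports. Let $\delta=Z\cap\omega_1$ and $M_0=Z\cap K\prec K$, and choose a countable $N_0\prec K$ containing $M_0\cup\{\delta\}$.

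Let $M$ and $N$ be the transitive collapses of $M_0$ and $N_0$, and let $j$ be induced by the inclusion. These objects are hereditarily countable and so belong to $V$. We argue in terms of the uncollapsed models. Thus $\delta\in S\of N_0\cap\bigcup M_0$, and $\X_S$ consists of the values $f(s)$ with $f\in M_0$ and $s\in S^{<\omega}\cap\dom f$. This hull contains $M_0\cup S$ and is closed under pairing.

We claim that $\X_S\prec K^\delta$. Each $f\in M_0$ lies in $H_\theta[G_a]$ for some support $a\in Z$, and the red labels of height $n$ in $a$ are bounded below $\delta$ by elementarity. So $\X_S\of K^\delta$.

To verify the Tarski-Vaught test, suppose that $K^\delta\models\exists y\,\varphi(f(s),y)$, where $\varphi$ is $\Pi_m$ and $m\geq n$, and take $a\in Z$ as above. Choose $d<\delta$ bounding the red labels of height $n$ both in $a$ and in a support for a witness. Let $\vec e\in D_0\times\cdots\times D_m$ be the tuple with $e_n=d$. Since $a,\vec e\in Z$, we may choose the associated set $a^*$ in $Z$. By lemma \ref{Lemma.Witness} applied to $K^\delta$, there is a witness in $H_\theta[G_{a^*}]$.

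By the covering property, there is $B\in H_\theta[G_{a^*}]$ such that, for all $\xi\in(d,\omega_1)$ and $u\in\dom f$, if $K^\xi\models\varphi(f(u),y)$ for some $y\in H_\theta[G_{a^*}]$, then this holds for some $y\in B$. By lemma \ref{Lemma.Local}, the relation
$$\{\langle\xi,u,y\rangle\in(d,\omega_1)\times\dom f\times B\mid K^\xi\models\varphi(f(u),y)\}$$
belongs to $H_\theta[G_{a^*}]$. Hence there is a function $g\in K$ such that $K^\xi\models\varphi(f(u),g(\xi,u))$ whenever $\xi\in(d,\omega_1)$ and there is such a witness in $H_\theta[G_{a^*}]$. All the parameters of this last assertion are in $Z$, so we may take $g\in M_0$. Then $g(\delta,s)\in\X_S$ is the witness required, and the claim is proved.

It follows that $\X_S\models T_n$ and $\X_S\prec_{\Sigma_n}K$, whence $\X_S\prec_{\Sigma_n}N_0$. Since $M_0\of\X_S$ and $M_0\prec K$, it also follows that $M_0\prec_{\Sigma_{n+1}}\X_S$. Finally, the $\Sigma_{n+1}$ statement $\exists y\,\chi_n(\delta,y)$ is true in $K$ and $N_0$, but it is false in $K^\delta$ by lemma \ref{Lemma.RedRoots}, and hence in $\X_S$. So the $\Pi_{n+2}$ statement $\forall\xi{\in}\omega_1\,\exists y\,\chi_n(\xi,y)$ is true in $M_0$ and false in $\X_S$.
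\end{proof}

\subsection{The possible patterns of failure}\label{Section.Patterns}

We turn to the converses. They rest on the following observation in $\ZFCmm$. Suppose that $\langle Y_i\mid i\in I\rangle$ is a sequence of sets, each collectible for a $\Pi_n$-formula $\varphi$. Then the $\Pi_n$-formula ``$w$ is a witness function on $Y_i$'' is total on $I$, and
\begin{itemize}
\item[$(\ddagger)$] if $J\of I$ is collectible for this formula, then $\bigcup_{i\in J}Y_i$ is collectible for $\varphi$.
\end{itemize}
Indeed, the transitive closure of a set collecting the witness functions contains the required witnesses.

For a transitive model $W\models\ZFCmm$, let $\lambda_n(W)$ be the least cardinal of $W$ over which some instance of $\Pi_n$-collection fails, or $\infty$ if there is none. Recall that an ultrafilter $\mu$ on $\lambda$ is \emph{regular} if there are finite sets $s_x\of\lambda$ for $x<\lambda$ such that $\{x\mid\alpha\in s_x\}\in\mu$ for every $\alpha<\lambda$. Every nonprincipal ultrafilter on $\omega$ is regular.

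\begin{theorem}\label{Theorem.Spectrum}
Let $W$ be a transitive model of $\ZFCmm$.
\begin{enumerate}
\item The sequence $\lambda_n(W)$ is nonincreasing, and each term is $\infty$ or an infinite regular cardinal of $W$.
\item A regular ultrafilter of $W$ on $\lambda$ satisfies the \Los\ theorem for $\Sigma_{n+1}$-formulas if and only if $\lambda<\lambda_n(W)$.
\end{enumerate}
Conversely, every nonincreasing sequence whose terms are infinite regular cardinals or $\infty$ is realized as $\langle\lambda_n(W)\mid n<\omega\rangle$ by some $W\supseteq V$ in a forcing extension that is as closed as desired.
\end{theorem}

\begin{proof}
The sequence is clearly nonincreasing, and finite sets are collectible by induction. If $\lambda_n(W)$ were singular, it would be a union of fewer than $\lambda_n(W)$ smaller sets, and so it would be collectible by $(\ddagger)$. For (2), the reverse implication follows from lemma \ref{Lemma.Los}. For the forward implication, apply that lemma and $(\ddagger)$ to the finite sets $s_x$, noting that $\bigcup_{x\in J}s_x=\lambda$ for every $J\in\mu$.

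To realize a given sequence $\langle\lambda_n\mid n<\omega\rangle$, take $\kappa$ large, and let $D_n$ be $\lambda_n$, or a single point if $\lambda_n=\infty$. These cardinals remain regular. So all functions from $X$ to $D_0,\ldots,D_n$ in $W$ are bounded just in case $|X|<\lambda_n$, and the main theorem applies.
\end{proof}

For other ultrafilters, the size of the index set does not settle the matter. For example, let $\delta_0,\delta_1,\ldots$ be distinct measurable cardinals, listed in any order, and take $D_n=\delta_n$. A normal measure on $\delta_n$ is continuous at $\delta_k$ exactly when $k\neq n$. So we obtain one model in which, for every $n$, such a measure satisfies the \Los\ theorem for $\Sigma_n$-formulas but not for $\Sigma_{n+1}$-formulas. The general situation is as follows.

\begin{theorem}\label{Theorem.Implications}
Let $\mu$ be an ultrafilter on an infinite cardinal $\lambda$, let $\mathcal U_0,\mathcal U_1,\ldots$ be sets of ultrafilters on $\lambda$, and let $n<\omega$. The following are equivalent.
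\begin{enumerate}
\item Suppose that $W$ is a transitive model of $\ZFCmm$, in any forcing extension, having the same subsets of $\lambda$ and of $P(\lambda)$ as $V$. If for every $m$ the members of $\mathcal U_m$ satisfy the \Los\ theorem for $\Sigma_{m+1}$-formulas over $W$, then $\mu$ satisfies it for $\Sigma_{n+1}$-formulas.
\item In $V$, the ultrafilter $\mu$ is continuous at every directed set at which all members of $\bigcup_{m\geq n}\mathcal U_m$ are continuous.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that (2) fails for a directed set $D$. Apply the main theorem with $\kappa>2^\lambda+|D|$, with $D_n=D$, and with the other $D_k$ trivial. No new functions from $\lambda$ to $D$ are added, so the resulting model refutes (1).

Conversely, suppose that $W$ refutes (1). By lemma \ref{Lemma.Los}, some $\Pi_n$-formula is total on $\lambda$ but has no collectible set in $\mu$. Its collectible subsets of $\lambda$ form an ideal $D$, which exists in $W$ by separation and hence belongs to $V$. Order $D$ by inclusion. The function $x\mapsto\{x\}$ shows that $\mu$ is not continuous at $D$.

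Now let $\nu\in\mathcal U_m$ with $m\geq n$, and let $h:\lambda\to D$ be in $V$. Then $h\in W$, since it is coded by a subset of $\lambda$. By lemma \ref{Lemma.Los} and $(\ddagger)$, there is $J\in\nu$ with $\bigcup_{x\in J}h(x)\in D$. So $\nu$ is continuous at $D$, and (2) fails.
\end{proof}

We note also that taking $D_0=\kappa$, with the other $D_k$ trivial, gives a model in which $\Delta_0$-collection fails, although every ultrafilter of the model satisfies the full \Los\ theorem. The reason is that all these ultrafilters live on sets of size less than $\kappa$.

\subsection{Class choice in Kelley-Morse set theory}\label{Section.KM}

The \emph{class choice} scheme consists of the assertions
$$\forall x\,\exists Y\,\varphi(x,Y)\to\exists Z\,\forall x\,\varphi(x,Z_x),$$
where $Y$ and $Z$ range over classes, $Z_x$ is the section of $Z$ at $x$, and class parameters are allowed. By \cite{GHJ26}, it can fail in a model of Kelley-Morse set theory \KM\ for a first-order formula.

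\begin{theorem}
Suppose that $\kappa$ is inaccessible and $n\geq1$. In a forcing extension, there is a model $\langle V_\kappa,\in,\mathcal S\rangle$ of \KM\ that satisfies class choice for $\Sigma^1_n$-formulas, but violates an instance of class choice for a $\Pi^1_n$-formula with $x$ ranging over $\omega$. Hence class choice is not finitely axiomatizable over \KM.
\end{theorem}

\begin{proof}
Apply the main theorem with $D_n=\omega$ and the other $D_k$ trivial, and let $\mathcal S$ consist of the subsets of $V_\kappa$ in $W$. The forcing preserves $V_\kappa$ and the inaccessibility of $\kappa$. So class replacement holds, global choice is inherited from $V$, and comprehension follows from separation in $W$.

A $\Sigma^1_n$-formula over this model is $\Sigma_n$ over $W$, with $V_\kappa$ as a parameter. Since $W\models T_n$, there is a witness function on $V_\kappa$ for any total formula of this kind, and it yields the class $Z$. On the other hand, $C$ is a class of the model, and acceptance is first-order in $C$. The quantifiers in $\chi_n$ may be restricted to subsets of $\kappa$, so $\chi_n$ is $\Pi^1_n$. By lemma \ref{Lemma.RedRoots}, every $d<\omega$ has a class $Y$ with $\chi_n(d,Y)$, but no single class codes witnesses for all $d$.
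\end{proof}

\section{Some closing remarks}

Two limitations should be mentioned. First, lemma \ref{Lemma.Accepted} uses a limit stage below $\kappa$, and so our method says nothing about models in which every set is countable. That is the setting of \cite{KL24}.

Second, theorem \ref{Theorem.Spectrum} describes all patterns for regular ultrafilters, and theorem \ref{Theorem.Implications} describes all implications, but we have not characterized which sets of arbitrary ultrafilters on $\lambda$ can be \emph{exactly} those satisfying the full \Los\ theorem. For models with the same subsets of $\lambda$ and $P(\lambda)$ as $V$, the proof of theorem \ref{Theorem.Implications} shows that such a set must be defined by continuity at some family of directed sets. The main theorem realizes every set defined in this way by a countable family. We do not know whether a countable family always suffices.

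\end{document}
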